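\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cC}{\mathbf{C}}
\newcommand{\id}{\mathit{id}}
\newcommand{\dis}{{!}}
\newcommand{\cod}{\text{\textup{\textexclamdown}}}
\newcommand{\ov}[2]{\langle #1\mid #2\rangle}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\Hm}{\mathsf{Hm}}
\newcommand{\CB}{\mathbb{CB}}
\newcommand{\PB}{\mathbb{PB}}
\newcommand{\FOB}{\mathbb{FOB}}
\newcommand{\EED}{\mathbb{EED}}
\newcommand{\BHD}{\mathbb{BHD}}

\title{Schr\"oder between Lawvere and Peirce: a short proof of the equational presentation of boolean hyperdoctrines}
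\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonchi, Di Giorgio and Trotta proved that first-order bicategories and boolean hyperdoctrines are related by an adjunction. The core of their proof is a long diagrammatic argument identifying first-order bicategories with peircean ones. We give a short proof of both results. It rests on one test: two parallel arrows are disjoint exactly when the closed diagram obtained by joining them is false.
\end{abstract}

\section{Introduction}

The calculus of relations owes its first laws to De Morgan and Peirce. De Morgan's Theorem~K~\cite{DeMorgan}, now usually named after Schr\"oder~\cite{Schroder}, says that a composite $a;b$ is disjoint from $c$ exactly when $b$ is disjoint from $a^\dagger;c$, where $a^\dagger$ is the converse of $a$. Peirce~\cite{Peirce} worked with a second composition, dual to the usual one, and found a weak distributive law between the two. A different algebraic view of logic came much later with Lawvere's \emph{hyperdoctrines}~\cite{Lawvere}, where substitution is primitive and the quantifiers are its adjoints.

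Bonchi, Di Giorgio, Haydon and Soboci\'nski~\cite{BDHS24,BDHS26} extended Peirce's calculus to the whole of first-order logic. Their laws define \emph{first-order bicategories}, or fo-bicategories, in which a ``white'' cartesian bicategory~\cite{CW} and a ``black'' cocartesian one together form a linear bicategory~\cite{CKS}. Bonchi, Di Giorgio and Trotta~\cite{BDT} then linked the two traditions. They introduced \emph{peircean bicategories}, which have only the white structure and a boolean negation, and showed that these are the same as fo-bicategories. Their main theorem states that the adjunction of~\cite{BSSS}, between cartesian bicategories and elementary and existential doctrines, restricts to one between fo-bicategories and boolean hyperdoctrines.

Their proof, the only one we know of, has three substantial parts. The axioms of fo-bicategories are derived in a peircean bicategory through more than twenty auxiliary statements, most of them diagrammatic~\cite[App.~D]{BDT}. The converse is imported from the theory developed in~\cite{BDHS24}. Finally, to handle the bicategory built from a hyperdoctrine, its maps are identified with the functional and entire predicates, and these are shown to commute with negation.

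\medskip
In this paper we obtain all three parts from one test. Joining the inputs and the outputs of parallel arrows $c,d$ gives a scalar $\ov{c}{d}$. If a single equation~\eqref{Z} about least elements holds, then $c$ and $d$ are disjoint exactly when this scalar is false. Sliding an arrow around the closed diagram gives Schr\"oder's rule, and the axioms of fo-bicategories follow in a line or two each. Conversely, in a fo-bicategory the same test shows that the homsets are boolean. For a hyperdoctrine,~\eqref{Z} holds because $\exists$ preserves $\bot$, so there is no need to know what the maps are.

We take as known only the basic properties of cartesian bicategories (Proposition~\ref{prop:cb}) and the adjunction that is to be restricted (Theorem~\ref{thm:regular}). Neither involves negation or the black structure. No result of~\cite{BDHS24,BDHS26,BDT} is assumed.

\smallskip
\emph{Synopsis:} We recall fo-bicategories in \S\,\ref{sec:fo} and hyperdoctrines in \S\,\ref{sec:hyp}. The test and Schr\"oder's rule are in \S\,\ref{sec:test}. They give the isomorphism between peircean and fo-bicategories in \S\,\ref{sec:iso} and the main theorem in \S\,\ref{sec:main}. Related work is discussed in \S\,\ref{sec:conclusion}.

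\smallskip
\emph{Terminology and Notation:} Composition is written in diagrammatic order. White structure is unadorned, and black constants carry a superscript $\bullet$. As with string diagrams, we suppress coherence isomorphisms; Appendix~\ref{app} explains why nothing is lost. We often use the following fact, which holds because a boolean algebra is determined by its order:
\begin{equation}\label{O}\tag{O}
\text{an order isomorphism between boolean algebras commutes with }\neg.
\end{equation}

\section{From Cartesian to First-Order Bicategories}\label{sec:fo}

\subsection{Cartesian Bicategories}

\begin{definition}[\cite{CW}]\label{def:cb}
A \emph{cartesian bicategory} is a poset-enriched symmetric monoidal category $(\cC,\otimes,\sigma,I)$ in which every object $X$ carries a commutative comonoid $\Delta\colon X\to X\otimes X$, $\dis\colon X\to I$ and a commutative monoid $\nabla\colon X\otimes X\to X$, $\cod\colon I\to X$, such that:
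\begin{enumerate}
\item $c;\Delta\le\Delta;(c\otimes c)$ and $c;\dis\le\dis$ for every arrow $c$;
\item $\id\le\Delta;\nabla$, \ $\nabla;\Delta\le\id$, \ $\id\le\dis;\cod$ \ and \ $\cod;\dis\le\id$;
\item $\Delta;\nabla=\id$ and $(\Delta\otimes\id);(\id\otimes\nabla)=\nabla;\Delta=(\id\otimes\Delta);(\nabla\otimes\id)$;
\item the (co)monoid on $X\otimes Y$ is the product of those on $X$ and $Y$, and the one on $I$ consists of identities.
\end{enumerate}
An arrow $c$ is a \emph{map} if both inequalities in item~1 are equalities; maps form a category $\Map(\cC)$. Reversing the order in these axioms defines \emph{cocartesian bicategories}. Morphisms are monotone strong symmetric monoidal functors that preserve the (co)monoids, and $\CB$ is the resulting category of cartesian bicategories.
\end{definition}

Define the \emph{cup} $\eta:=\cod;\Delta$, the \emph{cap} $\varepsilon:=\nabla;\dis$ and the \emph{converse} $c^\dagger:=(\eta\otimes\id);(\id\otimes c\otimes\id);(\id\otimes\varepsilon)$.

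\begin{proposition}[{\cite[\S\S\,1--2]{CW}}]\label{prop:cb}
In a cartesian bicategory the following hold.
\begin{enumerate}
\item Homsets have finite meets $c\wedge d=\Delta;(c\otimes d);\nabla$ and $\top=\dis;\cod$. In particular $\id_I=\top$.
\item Cups and caps form a compact closed structure. In particular, arrows slide along them:
\[\eta;(c\otimes\id)=\eta;(\id\otimes c^\dagger),\qquad (c\otimes\id);\varepsilon=(\id\otimes c^\dagger);\varepsilon.\]
\item The converse is monotone and involutive, reverses composition, preserves $\id$ and $\otimes$, and exchanges $\Delta$ with $\nabla$, $\dis$ with $\cod$, and $\sigma_{X,Y}$ with $\sigma_{Y,X}$.
\item An arrow $f$ is a map iff $\id\le f;f^\dagger$ and $f^\dagger;f\le\id$. Thus $\dis$ is a map, and for every map $f$
\begin{equation}\label{shunt}
f^\dagger;x\le y\iff x\le f;y,\qquad\qquad x;f\le y\iff x\le y;f^\dagger.
\end{equation}
\end{enumerate}
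\end{proposition}

By compact closure, \emph{bending} the last output wire is an order isomorphism
\[(\cdot)^\flat\colon\cC[X,Y\otimes Z]\to\cC[X\otimes Z,Y],\qquad c^\flat:=(c\otimes\id);(\id\otimes\varepsilon).\]
Clearly $(a;c)^\flat=(a\otimes\id);c^\flat$. Equations of Frobenius shape are statements about bending.

\begin{lemma}\label{lem:bend}
For $c\colon X\to X\otimes X$ and $d\colon X\otimes X\to X$,
\[(c\otimes\id);(\id\otimes\nabla)=(\id\otimes\Delta);(d\otimes\id)\iff c^\flat=d.\]
In particular $\Delta^\flat=\nabla$.
\end{lemma}
\begin{proof}
For $\Rightarrow$, postcompose with $\id\otimes\dis$. For $\Leftarrow$, the Frobenius law gives $\nabla=(\id\otimes\Delta);(\varepsilon\otimes\id)$, so the left-hand side is $(c\otimes\Delta);(\id\otimes\varepsilon\otimes\id)=(\id\otimes\Delta);(c^\flat\otimes\id)$.
\end{proof}

\subsection{First-Order Bicategories}

Consider a cartesian bicategory $\cC$ and a cocartesian bicategory with the same objects, arrows, order and monoidal unit. Write $\bullet$ and $\boxtimes$ for the composition and tensor of the latter, and assume $X\boxtimes Y=X\otimes Y$ on objects. The \emph{dual} of a law is obtained by exchanging the two colours and reversing the order. We write $b\Vdash a$ if
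\[\id\le a\bullet b\qquad\text{and}\qquad b;a\le\id^\bullet,\]
and then call $b$ a \emph{right linear adjoint} of $a$, and $a$ a \emph{left linear adjoint} of $b$.

\begin{definition}[\cite{BDHS24}]\label{def:fo}
These data form a \emph{fo-bicategory} if the laws
\begin{gather}
a;(b\bullet c)\le(a;b)\bullet c \tag{$\delta$}\label{delta}\\
(a\bullet b)\otimes(c\bullet d)\le(a\otimes c)\bullet(b\boxtimes d) \tag{$\nu_l$}\label{nul}\\
(a\bullet b)\otimes(c\bullet d)\le(a\boxtimes c)\bullet(b\otimes d) \tag{$\nu_r$}\label{nur}\\
\id_X\otimes\id_Y\le\id_X\boxtimes\id_Y \tag{$\iota$}\label{iota}\\
(\Delta^\bullet\otimes\id);(\id\otimes\nabla)=(\id\otimes\Delta);(\nabla^\bullet\otimes\id) \tag{F$_1$}\label{F1}\\
(\id\otimes\Delta^\bullet);(\nabla\otimes\id)=(\Delta\otimes\id);(\id\otimes\nabla^\bullet) \tag{F$_2$}\label{F2}
\end{gather}
and their duals hold, and moreover
\begin{itemize}
\item[(A)] every arrow has a left and a right linear adjoint, and $\sigma^\bullet_{Y,X},\nabla^\bullet,\cod^\bullet,\Delta^\bullet,\dis^\bullet$ are both left and right linear adjoints of $\sigma_{X,Y},\Delta,\dis,\nabla,\cod$ respectively.
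\end{itemize}
A morphism of fo-bicategories is a morphism of the white and of the black structure, with the same action on objects and arrows. We write $\FOB$ for the resulting category.
\end{definition}

This is the definition used in~\cite{BDT}, with the axioms grouped in dual pairs. For instance, the duals of~\eqref{delta} and~\eqref{nul} are $(a\bullet b);c\le a\bullet(b;c)$ and $(a\boxtimes c);(b\otimes d)\le(a;b)\boxtimes(c;d)$. The next lemma is standard~\cite{CKS,BDHS24}, and we include its proof.

\begin{lemma}\label{lem:adj}
In a fo-bicategory, if $b\Vdash a$ then
\begin{alignat}{2}
b;x\le y&\iff x\le a\bullet y,\qquad\qquad & x;a\le y&\iff x\le y\bullet b,\label{res}\\
b;x\le\id^\bullet&\iff x\le a, & x;a\le\id^\bullet&\iff x\le b.\label{res0}
\end{alignat}
Hence every $a$ has a unique right linear adjoint $a^*$, the assignment $a\mapsto a^*$ is an order anti-isomorphism $\cC[X,Y]\to\cC[Y,X]$, and $\id^*=\id^\bullet$.
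\end{lemma}
\begin{proof}
We use~\eqref{delta} and its dual. If $b;x\le y$, then $x\le(a\bullet b);x\le a\bullet(b;x)\le a\bullet y$. If $x\le a\bullet y$, then $b;x\le b;(a\bullet y)\le(b;a)\bullet y\le y$. The other half of~\eqref{res} is symmetric, and~\eqref{res0} is the case $y=\id^\bullet$. By~\eqref{res0} each of $a,b$ determines the other, so $a\mapsto a^*$ is a bijection by~(A). Also by~\eqref{res0}, $\id^*=\id^\bullet$, and $x\le a\iff a^*;x\le\id^\bullet\iff a^*\le x^*$.
\end{proof}

\section{From Doctrines to Boolean Hyperdoctrines}\label{sec:hyp}

An \emph{elementary and existential doctrine}~\cite{MR} is a functor $P$ from the opposite of a category with finite products to inf-semilattices, subject to two conditions. First, there are elements $\delta_Y\in P(Y\times Y)$ such that $\alpha\mapsto P_{\langle\pi_1,\pi_2\rangle}(\alpha)\wedge P_{\langle\pi_2,\pi_3\rangle}(\delta_Y)$ is left adjoint to reindexing along $\id\times\langle\id,\id\rangle\colon X\times Y\to X\times Y\times Y$. Second, for every projection $\pi$, the function $P_\pi$ has a left adjoint $\exists_\pi$ satisfying the Beck--Chevalley condition and Frobenius reciprocity. A morphism $(F,\mathfrak b)\colon P\to Q$ consists of a functor $F$ between the bases that preserves finite products, and a natural family of inf-semilattice morphisms $\mathfrak b_X\colon P(X)\to Q(FX)$ that preserves $\delta$ and $\exists_\pi$. These form a category $\EED$.

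A \emph{boolean hyperdoctrine} is such a doctrine in which all $P(X)$ are boolean algebras and all $P_f$ are boolean homomorphisms. Together with the morphisms whose components $\mathfrak b_X$ are boolean homomorphisms, they form a subcategory $\BHD$ of $\EED$.

\begin{theorem}[{\cite[Thm.~28]{BSSS}}]\label{thm:regular}
There is an adjunction $\Rel\dashv\Hm$, where $\Hm\colon\CB\to\EED$ and $\Rel\colon\EED\to\CB$, with the following description.
\begin{enumerate}
\item $\Hm(\cC)$ is the doctrine $\cC[-,I]$ on $\Map(\cC)$, and $\Hm(F)$ acts on fibres as $F$.
\item $\Rel(P)$ has the objects of the base of $P$, homsets $\Rel(P)[X,Y]=P(X\times Y)$, and composition
\begin{equation}\label{comp}
\phi;\psi=\exists_{\pi_{X\times Z}}\bigl(P_{\pi_{X\times Y}}(\phi)\wedge P_{\pi_{Y\times Z}}(\psi)\bigr).
\end{equation}
The morphism $\Rel(F,\mathfrak b)$ acts on homsets as $\mathfrak b_{X\times Y}$.
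\item The counit is invertible, and the unit acts on fibres as the isomorphisms $P(X)\cong P(X\times I)$.
\end{enumerate}
\end{theorem}

\section{Peircean Bicategories and Schr\"oder's Rule}\label{sec:test}

\begin{definition}[\cite{BDT}]\label{def:pb}
A cartesian bicategory is \emph{peircean} if its ordered homsets are boolean algebras and, for all maps $f$ and arrows $c$,
\begin{equation}\label{M}\tag{$\neg\mathcal M$}
f;\neg c=\neg(f;c).
\end{equation}
With the morphisms that preserve $\neg$, peircean bicategories form a subcategory $\PB$ of $\CB$.
\end{definition}

We shall trade~\eqref{M} for a condition that mentions neither maps nor negation. Say that a cartesian bicategory \emph{has zeros} if every homset has a least element $\bot$ and, for all $X,Y$,
\begin{equation}\label{Z}\tag{Z}
\dis_X;\bot_{I,I};\cod_Y=\bot_{X,Y}.
\end{equation}
For $c,d\colon X\to Y$, define the scalar
\[\ov{c}{d}:=\cod;(c\wedge d);\dis=\eta;(c\otimes d);\varepsilon\ \colon\ I\to I.\]
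For relations between sets, it is the truth value of $\exists x\,\exists y.\ c(x,y)\wedge d(x,y)$.

\begin{lemma}\label{lem:test}
In a cartesian bicategory with zeros,
\begin{gather}
c\wedge d=\bot\iff\ov{c}{d}=\bot,\tag{T}\label{T}\\
(a;b)\wedge c=\bot\iff b\wedge(a^\dagger;c)=\bot\iff a\wedge(c;b^\dagger)=\bot.\tag{S}\label{S}
\end{gather}
\end{lemma}
\begin{proof}
By~\eqref{shunt} for the map $\dis$, we have $\cod;(c\wedge d);\dis\le\bot$ iff $c\wedge d\le\dis;\bot;\cod$. With~\eqref{Z}, this is~\eqref{T}. Sliding $a$ along the cup, or $b$ along the cap, gives
\begin{equation}\label{slide}
\ov{a;b}{c}=\ov{b}{a^\dagger;c}=\ov{a}{c;b^\dagger},
\end{equation}
so Schr\"oder's rule~\eqref{S} follows from~\eqref{T}.
\end{proof}

\begin{proposition}\label{prop:zeros}
A cartesian bicategory with boolean homsets is peircean iff it has zeros.
\end{proposition}
\begin{proof}
Assume~\eqref{M}. Then $\dis_X;\bot_{I,Y}=\neg(\dis_X;\top_{I,Y})=\neg\top=\bot$ for all $X,Y$. The converse of the instance $\dis_Y;\bot_{I,I}=\bot$ is $\bot_{I,I};\cod_Y=\bot$, and the two equations give~\eqref{Z}. Now assume~\eqref{Z}. For a map $f$ and all $x$,
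\[x\le f;\neg c\overset{\eqref{shunt}}{\iff}(f^\dagger;x)\wedge c=\bot\overset{\eqref{S}}{\iff}x\wedge(f;c)=\bot\iff x\le\neg(f;c).\qedhere\]
\end{proof}

\begin{example}
Boolean homsets alone do not imply~\eqref{Z}. The relations from $X$ to $Y$ in the regular category of pointed sets are the subsets of $X\times Y$ containing the base point, and these form a boolean algebra. But there is only one scalar, so $\dis;\bot;\cod=\top$.
\end{example}

\section{From Peircean to First-Order Bicategories, and Back}\label{sec:iso}

In a peircean bicategory, $\neg$ commutes with $(\cdot)^\dagger$ and with $(\cdot)^\flat$, by~\eqref{O}. Thus $c^\perp:=\neg(c^\dagger)=(\neg c)^\dagger$ satisfies $c^{\perp\perp}=c$. Applying~\eqref{S} to $(\neg a;\neg b)\wedge x=\bot$ gives the residuation rule
\begin{equation}\label{R}\tag{R}
x\le\neg(\neg a;\neg b)\iff a^\perp;x\le b\iff x;b^\perp\le a.
\end{equation}
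As in~\cite{BDT}, the candidate black structure is given by the De Morgan formulas
\begin{equation}\label{DM}\tag{DM}
a\bullet b=\neg(\neg a;\neg b),\qquad a\boxtimes b=\neg(\neg a\otimes\neg b),\qquad k^\bullet=\neg k\quad(k=\id,\sigma,\Delta,\dis,\nabla,\cod).
\end{equation}

\begin{proposition}\label{prop:pbfo}
A peircean bicategory, with the black structure~\eqref{DM}, is a fo-bicategory.
\end{proposition}
\begin{proof}
The order-reversing involution $\neg$ exchanges the two colours. So the black structure is a cocartesian bicategory, and each law implies its dual. Note that $(a\boxtimes b)^\perp=a^\perp\otimes b^\perp$, and that~\eqref{R} with $x=a\bullet b$ gives
\begin{equation}\label{ev}
a^\perp;(a\bullet b)\le b,\qquad\qquad(a\bullet b);b^\perp\le a.
\end{equation}

\emph{Laws~\eqref{delta}, \eqref{nul}, \eqref{nur}.} By~\eqref{R} these are equivalent, respectively, to
\begin{align*}
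a;(b\bullet c);c^\perp&\le a;b,\\
\bigl((a\bullet b)\otimes(c\bullet d)\bigr);(b^\perp\otimes d^\perp)&\le a\otimes c,\\
(a^\perp\otimes c^\perp);\bigl((a\bullet b)\otimes(c\bullet d)\bigr)&\le b\otimes d.
\end{align*}
All three follow from~\eqref{ev}, using the functoriality of $\otimes$ for the last two.

\emph{Law~\eqref{iota}.} It says that $\id\otimes\id$ and $\neg\id\otimes\neg\id$ are disjoint. This holds by~\eqref{T}, since Definition~\ref{def:cb}.4 gives
\[\ov{\id\otimes\id}{\neg\id\otimes\neg\id}=\ov{\id}{\neg\id}\otimes\ov{\id}{\neg\id}=\bot\otimes\bot\le\bot\otimes\id_I=\bot.\]

\emph{Laws~\eqref{F1}, \eqref{F2}.} Negating $\Delta^\flat=\nabla$ gives $(\Delta^\bullet)^\flat=\nabla^\bullet$, which is~\eqref{F1} by Lemma~\ref{lem:bend}. The same argument with the order of tensor factors reversed gives~\eqref{F2}.

\emph{Condition}~(A). We have $\id\le c\bullet c^\perp$ by~\eqref{R}, and $c^\perp;c=c^\perp;(c\bullet\id^\bullet)\le\id^\bullet$ by~\eqref{ev}. So $c^\perp\Vdash c$ for all $c$, and therefore also $c=c^{\perp\perp}\Vdash c^\perp$. For a white constant $k$, the arrow $k^\perp=\neg(k^\dagger)$ is the black constant prescribed by~(A).
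\end{proof}

\begin{proposition}\label{prop:fopb}
The white structure of a fo-bicategory is peircean. Moreover $c^*=c^\perp$ for all $c$, and the black structure is given by~\eqref{DM}.
\end{proposition}
\begin{proof}
\emph{Step 1: there are zeros.} By Lemma~\ref{lem:adj}, each homset has a least element $\bot=\top^*$. In particular $\bot_{I,I}=(\id_I)^*=\id^\bullet_I$. By~(A) and~\eqref{res}, white composition with a fixed arrow, on either side, has a right adjoint. It therefore preserves $\bot$, and~\eqref{Z} holds.

\smallskip
\emph{Step 2: the homsets are boolean.} Let $r,s\colon X\to I$ and put ${\sim}s:=(s^*)^\dagger$. By~\eqref{slide}, $\ov{r}{s}=\ov{\id_I}{r^\dagger;s}=r^\dagger;s$. Hence
\[r\wedge s=\bot\overset{\eqref{T}}{\iff}r^\dagger;s\le\id^\bullet_I\overset{\eqref{res0}}{\iff}r\le{\sim}s.\]
So $\sim$ is a pseudocomplement on $\cC[X,I]$, and by Lemma~\ref{lem:adj} it is an order anti-isomorphism. This makes $\cC[X,I]$ boolean, by a classical argument (see~\cite{Frink}) which we recall. From $s\le{\sim}{\sim}s$ we get ${\sim}{\sim}{\sim}s={\sim}s$, so $\sim$ is an involution by injectivity. Joins thus exist by De Morgan's law, and ${\sim}s$ is a complement of $s$. Finally, $r\wedge s\le t$ iff $r\wedge s\wedge{\sim}t=\bot$ iff $r\le{\sim}(s\wedge{\sim}t)$, so $(\cdot)\wedge s$ is a left adjoint and distributes over joins.

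By bending, $\cC[X,Y]\cong\cC[X\otimes Y,I]$ is boolean too. By Proposition~\ref{prop:zeros}, $\cC$ is peircean.

\smallskip
\emph{Step 3: $\id^\bullet=\neg\id$.} Fix $X$ and put $e:=\neg\id^\bullet_X$. If $b\Vdash a$ and $b$ has domain $X$, then~\eqref{res0} and~\eqref{S} give
\begin{align*}
x\le b&\iff(x;a)\wedge e=\bot\iff x\wedge(e;a^\dagger)=\bot,\\
x\le a&\iff(b;x)\wedge e=\bot\iff x\wedge(b^\dagger;e)=\bot.
\end{align*}
In other words,
\begin{equation}\label{twist}
\neg b=e;a^\dagger\qquad\text{and}\qquad\neg a=b^\dagger;e.
\end{equation}
We have $\Delta^\bullet\Vdash\nabla$ and $\Delta\Vdash\nabla^\bullet$ by~(A), and $\dis\Vdash\bot_{I,X}$ because $\dis=\top_{X,I}=(\bot_{I,X})^*$. In these three cases~\eqref{twist} yields
\[\neg\Delta^\bullet=e;\Delta,\qquad\neg\nabla^\bullet=\nabla;e,\qquad\cod=\top_{I,X}=\cod;e.\]
By~\eqref{F1} and Lemma~\ref{lem:bend}, $\nabla^\bullet=(\Delta^\bullet)^\flat$. Negating, we get $\nabla;e=(e;\Delta)^\flat=(e\otimes\id);\nabla$. Therefore
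\[e=(\cod\otimes\id);\nabla;e=\bigl((\cod;e)\otimes\id\bigr);\nabla=(\cod\otimes\id);\nabla=\id.\]
Now~\eqref{twist} says that $a^*=\neg(a^\dagger)=a^\perp$ for every $a$.

\smallskip
\emph{Step 4: the rest of~\eqref{DM}.} For each remaining white constant $k$, condition~(A) gives $k^\bullet=(k^\dagger)^*=\neg k$. By~\eqref{res} and~\eqref{R}, both $x\le a\bullet b$ and $x\le\neg(\neg a;\neg b)$ are equivalent to $a^\perp;x\le b$, so $a\bullet b=\neg(\neg a;\neg b)$. Lastly, \eqref{nul} and its dual give
\begin{gather*}
\id\otimes\id\le(a\bullet a^\perp)\otimes(c\bullet c^\perp)\le(a\otimes c)\bullet(a^\perp\boxtimes c^\perp),\\
(a^\perp\boxtimes c^\perp);(a\otimes c)\le(a^\perp;a)\boxtimes(c^\perp;c)\le\id^\bullet\boxtimes\id^\bullet=\id^\bullet.
\end{gather*}
So $a^\perp\boxtimes c^\perp=(a\otimes c)^\perp=\neg(\neg a^\perp\otimes\neg c^\perp)$. Every arrow is of the form $a^\perp$, so this is the formula for $\boxtimes$.
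\end{proof}

\begin{theorem}\label{thm:iso}
Forgetting the black structure is an isomorphism of categories $\FOB\cong\PB$.
\end{theorem}
\begin{proof}
It is a bijection on objects by Propositions~\ref{prop:pbfo} and~\ref{prop:fopb}. A morphism of fo-bicategories preserves $\Vdash$ and $(\cdot)^\dagger$, hence it preserves $\neg c=(c^*)^\dagger$. Conversely, a morphism of cartesian bicategories that preserves $\neg$ preserves everything in~\eqref{DM}.
\end{proof}

\section{The Adjunction with Boolean Hyperdoctrines}\label{sec:main}

We can now prove the main theorem of~\cite{BDT}.

\begin{theorem}\label{thm:main}
The adjunction $\Rel\dashv\Hm$ of Theorem~\ref{thm:regular} restricts to an adjunction between $\PB$ and $\BHD$. Hence, by Theorem~\ref{thm:iso}, there is an adjunction between $\FOB$ and $\BHD$. Its right adjoint $\FOB\to\BHD$ is full and faithful.
\end{theorem}
\begin{proof}
Let $\cC$ be peircean. The fibres $\cC[X,I]$ of $\Hm(\cC)$ are boolean algebras. Reindexing along a map $f$ is $f;(\cdot)$, which preserves finite meets by Theorem~\ref{thm:regular} and negation by~\eqref{M}. So $\Hm(\cC)$ is a boolean hyperdoctrine.

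Let $P$ be a boolean hyperdoctrine. The homsets $P(X\times Y)$ of $\Rel(P)$ are boolean algebras. Reindexing preserves $\bot$, and so does the left adjoint $\exists_\pi$. Thus the composite~\eqref{comp} is $\bot$ whenever $\phi$ or $\psi$ is. In particular~\eqref{Z} holds, and $\Rel(P)$ is peircean by Proposition~\ref{prop:zeros}.

Since $\Hm(F)$ acts as $F$ and $\Rel(F,\mathfrak b)$ acts as $\mathfrak b$, both functors send morphisms that preserve $\neg$ to morphisms that preserve $\neg$. The unit, the counit and the inverse of the counit act on fibres or homsets by order isomorphisms, so they preserve $\neg$ by~\eqref{O}. Naturality and the triangle identities are inherited from Theorem~\ref{thm:regular}. The counit remains invertible, so the right adjoint is full and faithful.
\end{proof}

\section{Conclusions and Related Work}\label{sec:conclusion}

The correspondence between fo-bicategories and boolean hyperdoctrines follows from the test~\eqref{T} and the fact that order isomorphisms preserve complements. The proof also gives a small equational presentation. By Proposition~\ref{prop:zeros} and Theorem~\ref{thm:iso}, a fo-bicategory is a cartesian bicategory with boolean homsets satisfying~\eqref{Z}, an equation with no side condition about maps.

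The statements of Theorems~\ref{thm:iso} and~\ref{thm:main}, the notion of peircean bicategory, and the plan of restricting the adjunction of~\cite{BSSS} through that notion are all due to Bonchi, Di Giorgio and Trotta~\cite{BDT}. The properties of fo-bicategories in Proposition~\ref{prop:fopb} go back to~\cite{BDHS24,BDHS26}, as does the computation of the linear adjoint of a tensor in Step~4.

Several of our tools are classical. Categories with boolean homsets satisfying~\eqref{S} were studied as \emph{Schr\"oder categories} by Olivier and Serrato~\cite{OS} and by J\'onsson~\cite{Jonsson}. Deriving linear distributivity from residuation is the usual way to make a Girard quantaloid~\cite{Rosenthal}, or a cyclic $*$-autonomous bicategory, into a linear bicategory~\cite{CKS,BKN}. Its use for boolean allegories is folklore~\cite{nLab}, and Haydon~\cite{Haydon} discusses residuation in Peirce's own work. The scalar $\ov{c}{d}$ is the familiar trace pairing of a dagger compact category (see~\cite{Selinger}).

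What we add is the criterion~\eqref{Z} and the use of this pairing in both directions. In particular, it makes the homsets of a fo-bicategory boolean without any appeal to the linear Frobenius laws or to the black (co)monoids. By Lemma~\ref{lem:bend} those laws only say that bending turns $\Delta^\bullet$ into $\nabla^\bullet$, and they are needed just once, to identify $\id^\bullet$ in Step~3.

\appendix
\section{Appendix to Section~\ref{sec:fo}}\label{app}

The coherence isomorphisms that we have suppressed are determined by the rest of the structure. In a cartesian bicategory, the counit laws say that the unitors are the inverses of $\Delta;(\id\otimes\dis)$ and $\Delta;(\dis\otimes\id)$. The tensor is a categorical product in $\Map(\cC)$~\cite{Fox,CW}, with projections built from $\dis$ and the unitors, and the associator is the canonical one for this product. Likewise, the comparison isomorphisms of a morphism $F$ are, up to direction, the canonical arrows $\langle F\pi_1,F\pi_2\rangle$ and $\dis_{FI}$.

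Our results therefore hold as stated for non-strict structures. In Proposition~\ref{prop:pbfo}, the black coherence isomorphisms are defined as the negations of the white ones. In Proposition~\ref{prop:fopb} they are forced to be so, since $\neg$ carries the black structure to a cartesian bicategory with the same composition, tensor and comonoids as the white one. The same applies to the comparison isomorphisms in Theorem~\ref{thm:iso}. Finally, composing or reindexing with an isomorphism is an order isomorphism. By~\eqref{O} it commutes with $\neg$, so the arguments about morphisms in Theorems~\ref{thm:iso} and~\ref{thm:main} work equally for strong and for strict monoidal functors.

\end{document}
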